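\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FPC}{\mathrm{FPC}}
\newcommand{\SING}{\mathrm{SING}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\capa}{\mathrm{cap}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Definable Gradient Flows, Null Cones, and the Identity Testing Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Membership in the null cone of a reductive group is decided, in the limit, by
a geodesically convex gradient flow. We show that the method of folding, which
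was developed to run the ellipsoid method in counting logic, applies to this
flow. Our main application concerns the singular spaces of $n\times n$
matrices. Makam and Wigderson proved that they do not form a null cone. We
prove that they do not reduce to one either, by any affine map that respects
permutations of the indices, unless the dimension is $2^{\Omega(n)}$. The bound
is tight, and it is false without the symmetry. We also show that a
determinantal representation of the permanent has size $2^{\Omega(n)}$ as soon
as it respects simultaneous permutations of rows and columns, and that
noncommutative rank is definable in fixed-point logic with counting.
\end{abstract}

\section{Introduction}

The null cone of a linear group action is the set of vectors that the group can
bring arbitrarily close to zero. Two features have made it central in algebraic
complexity. One is its expressive power: linear programming, bipartite matching
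and noncommutative identity testing are all null cone problems. The other is
that minimizing the norm over an orbit, although not convex in the Euclidean
sense, is convex along geodesics. This has produced deterministic algorithms
for problems with no known small linear or semidefinite
formulation~\cite{GGOW,BFGOWW19}, and with them the hope that the same approach
might derandomize polynomial identity testing.

For Euclidean convexity, descriptive complexity supplies a general way to limit
hopes of this kind. Anderson, Dawar and Holm~\cite{ADH} introduced
\emph{folding} in order to solve linear programs in fixed-point logic with
counting (FPC), and Dawar and Wang~\cite{DW} extended it to semidefinite
programs. Atserias and Fijalkow~\cite{AF} added the two observations from which
we start. First, an algorithm can be run on an ordered quotient of its input
even if the quotient is not an instance of the original problem. Second, the
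precision parameters cost no variables, so one may pass to the limit in them.
An exact problem then has bounded counting width, whether or not it is known to
be tractable, and lower bounds for counting logic apply to it.

Our first contribution carries this argument over to geodesic convexity. We
fold the gradient flow of the norm and let time go to infinity. The flow
belongs to an arbitrary representation of an arbitrary reductive group, which
comes with no relational description, so we also show that symmetry and small
dimension are enough to provide one. The outcome, proved in
Section~\ref{sec:flow}, is that a symmetric affine encoding into a
representation of dimension~$D$ distinguishes no more inputs than counting
logic with $O(\log D)$ variables. We give three applications.

\subsection{The noncommutative rank problem}

The rank of a matrix of linear forms in noncommuting variables is computable in
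polynomial time~\cite{GGOW,IQS}. It generalizes bipartite matching and linear
matroid intersection. In Section~\ref{sec:ncrank} we show that, over the
rationals, it is definable in FPC. The algorithm is a variant of Gurvits's
operator scaling~\cite{Gurvits}, and our part is to discretize it without
choosing an order or a basis.

\subsection{Determinantal representations of the permanent}

Valiant's conjecture~\cite{Valiant} implies that the $n\times n$ permanent is
not the determinant of a polynomial-size matrix of affine forms. Landsberg and
Ressayre~\cite{LR} proved an exponential lower bound for representations that
respect the symmetries of the permanent. Their argument uses the continuous
symmetries, namely the scalings of rows and columns. Dawar and
Wilsenach~\cite{DWi} proved an exponential lower bound that needs only
permutations. It is a bound for circuits, and the group must permute the gates
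(see~\cite{DPS} for recent work on such models). Neither result covers
determinantal representations on which permutations act by arbitrary changes of
basis. In Section~\ref{sec:per} we prove the bound $2^{\Omega(n)}$ for these,
assuming only simultaneous permutations of rows and columns.

\subsection{Reductions from identity testing to null cones}

Let $\SING_n$ be the set of $n$-tuples of complex $n\times n$ matrices all of
whose linear combinations are singular. Deciding membership in $\SING_n$ is the
symbolic determinant identity testing problem, and a deterministic
polynomial-time algorithm for it would imply circuit lower bounds~\cite{KI}.
Makam and Wigderson~\cite{MW} asked whether null cone algorithms can be used for
this problem. They proved that, for $n\ge3$, the set $\SING_n$ is not the null
cone of any reductive group acting on the space of tuples.

Their theorem leaves reductions open. One could first map the tuple into a
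larger representation of some other group, which is how matching and linear
programming become null cone problems. Our main result, in
Section~\ref{sec:sing}, settles this question for reductions that respect the
renaming of indices. The least dimension of such an affine reduction is
$2^{\Theta(n)}$, whatever the group, and the lower bound persists for
polynomial maps of degree $o(n)$. A consequence is that membership in the moment
polytope of a tensor has no small symmetric reduction to a null cone either.

The symmetry hypothesis cannot be removed: a dimension count gives a
non-explicit asymmetric reduction of dimension $O(n^5)$. Whether an asymmetric
reduction can be constructed efficiently remains open. Our theorem complements
that of~\cite{MW} and does not contain it, since theirs assumes no symmetry.

\section{Preliminaries}

We write $S_n$ for the group of permutations of $[n]=\{1,\dots,n\}$. Matrices
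carry the Frobenius norm unless we say otherwise.

\paragraph{Tensors and logics}
For a finite set $\Lambda$ of labels, let
$E_j=\R^{[n]^j\times\Lambda}$. The group $S_n$ acts on $E_j$ by permuting
$[n]$, and $\Lambda$ may vary from one space to another. We regard $X\in E_r$
as a structure on $[n]$ with one $r$-ary relation for each value
$X(a,\cdot)\in\R^\Lambda$.

We write $X\equiv^kY$ if $X$ and $Y$ satisfy the same sentences of $C^k$, the
$k$-variable logic with counting quantifiers. Equivalently, Duplicator wins the
bijective $k$-pebble game~\cite{Hella}. In each round of this game Spoiler
lifts a pair of pebbles, Duplicator picks a bijection, and Spoiler places the
pair on an element and its image. The pebbles must always define a partial
isomorphism. A problem has \emph{bounded counting width} if its answer is
invariant under $\equiv^k$ for some fixed~$k$.

For a tuple $a$ of length at most $k$, let $\tp_X(a)$ be the set of
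$C^k$-formulas that it satisfies in~$X$. We use two standard facts, for
$k\ge r$; see~\cite{Otto} for these and for the definition of FPC.
\begin{enumerate}\itemsep=0pt
\item[(T1)] The type of a tuple determines the equalities among its entries and
the types of its subtuples. The type of an $r$-tuple $a$ determines
$X(a,\cdot)$.
\item[(T2)] If $\tp_X(a)=\tp_Y(a')$ and $|a|+h\le k$, then there is a
permutation $\beta$ of $[n]^h$ such that $\tp_X(a,b)=\tp_Y(a',\beta(b))$ for
all $b\in[n]^h$.
\end{enumerate}

\paragraph{Representations of the symmetric group}
The irreducible representations $S^\lambda$ of $S_n$ are indexed by the
partitions $\lambda$ of $n$. They are defined over $\R$ and absolutely
irreducible. Let $\lambda_1$ and $\lambda_1'$ be the lengths of the first row
and first column of $\lambda$, so that $\lambda_1+\lambda_1'\le n+1$. By the
branching rule, the restriction of $S^\lambda$ to $S_{n-1}$ is the sum of the
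$S^\nu$ with $\nu$ obtained by removing a corner of $\lambda$. By Young's rule,
$S^\lambda$ occurs in $\R^{[n]^j}$ if and only if $\lambda_1\ge n-j$.
See~\cite{Sagan}.

\paragraph{Reductive groups}
Let $V$ be a finite-dimensional complex vector space. By a \emph{reductive
group} we mean a connected reductive algebraic subgroup $G$ of $\GL(V)$.
Connectedness is no restriction, since a null cone depends only on the identity
component. Given a Hermitian norm on $V$, the \emph{capacity} of a vector and
the \emph{null cone} are
\[
\capa(v)=\inf_{g\in G}\|gv\|,\qquad \mathcal N_G=\{v\in V:\capa(v)=0\}.
\]
The null cone does not depend on the norm. A norm is \emph{adapted} to $G$ if it
is invariant under a maximal compact subgroup of $G$. In that case
$\mathfrak p$ denotes the real space of Hermitian elements of the Lie algebra
of~$G$. We use the following results.
\begin{enumerate}\itemsep=0pt
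\item[(G1)] Every complex linear algebraic group has a finite subgroup that
meets all of its connected components~\cite[Lemme 5.11]{BS}.
\item[(G2)] If a finite subgroup of $\GL(V)$ normalizes $G$, then it preserves
some norm adapted to~$G$. Indeed, it lies in a maximal compact subgroup of the
group that it generates with $G$, and this compact group meets $G$ in a maximal
compact subgroup~\cite{Mostow}.
\end{enumerate}

\section{The Definable Gradient Flow}\label{sec:flow}

This section proves that capacity is invisible beyond counting logic. We first
recall the flow that computes it.

\subsection{Capacity and the Kempf--Ness flow}

Fix a reductive group $G$ and an adapted norm. Call $w\in V$ \emph{critical} if
$\langle w,Hw\rangle=0$ for all $H\in\mathfrak p$.

\begin{theorem}[\cite{KN}; see also \cite{Wallach}]\label{thm:KN}
A vector is critical if and only if it has minimum norm in its orbit, and in
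that case the orbit is closed. The closure of every orbit contains exactly one
closed orbit.
\end{theorem}

For a finite family $(H_l)$ that spans $\mathfrak p$, consider the real cubic
vector field
\begin{equation}\label{eq:field}
F(v)=-\sum_l\langle v,H_lv\rangle\,H_lv .
\end{equation}
The next lemma is classical~\cite{Ness}. We include its short proof.

\begin{lemma}\label{lem:limit}
The solution of $\dot v=F(v)$ exists for all $t\ge0$, and
$\lim_{t\to\infty}\|v(t)\|=\capa(v(0))$.
\end{lemma}

\begin{proof}
We have $\frac{d}{dt}\|v\|^2=-2\sum_l\langle v,H_lv\rangle^2$, so the solution
is bounded and exists for all $t\ge0$. It stays in the orbit of $v(0)$, because
$F(v)=Hv$ for some $H\in\mathfrak p$. The function
$\sum_l\langle v,H_lv\rangle^2$ has finite integral over time. Hence $v(t)$ has
a critical limit point $w$, and $\|w\|=\lim\|v(t)\|$. Let $w'$ have minimum norm
in the closure of the orbit of $v(0)$. By Theorem~\ref{thm:KN}, the vectors $w$
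and $w'$ lie in the same closed orbit and both have minimum norm in it. Thus
$\|w\|=\|w'\|=\capa(v(0))$.
\end{proof}

\subsection{Definability of capacity}

An \emph{encoding} of $r$-tensors consists of a space $V$, a reductive group
$G\subseteq\GL(V)$, and a polynomial map $\phi:\C^{[n]^r}\to V$. Its
\emph{dimension} is $\dim V$, and its \emph{degree} is the larger of $1$ and
$\deg\phi$. It is \emph{symmetric} if for every $\pi\in S_n$ there is a
$g\in\GL(V)$ that normalizes $G$ and satisfies
\begin{equation}\label{eq:sym}
\phi(\pi X)=g\,\phi(X)\qquad\text{for all }X.
\end{equation}
Thus a renaming of the input must be matched by some linear automorphism of the
target problem. We do not ask that $g$ permute coordinates, or that
$\pi\mapsto g$ be a homomorphism. The definition is modelled on that
of~\cite{LR}.

\begin{theorem}\label{thm:main}
For every symmetric encoding of $r$-tensors, of degree $d$ and dimension $D$,
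there is a Hermitian norm on $V$ with the following property. If
$rd+8\log_2D\le k\le n-2$ and $X,Y\in\R^{[n]^r}$ satisfy $X\equiv^kY$, then
\[
\capa(\phi(X))=\capa(\phi(Y)).
\]
In particular, $\phi(X)\in\mathcal N_G$ if and only if
$\phi(Y)\in\mathcal N_G$.
\end{theorem}

The idea is to fold tuples according to their types. The vectors that are
constant on each type form a subspace, and a symmetric polynomial vector field
of low degree is tangent to it. The resulting folded differential equation is
the same for $X$ and for $Y$. As in~\cite{AF}, we need not recognize the folded
object as an instance of the original problem. Time plays the part of the
precision parameters in~\cite{AF}: it costs no variables, so we can take the
limit in Lemma~\ref{lem:limit}.

To apply this we must index the coordinates of $V$ by short tuples. For circuits
and linear programs this is done by support theorems~\cite{AD,ADO}, which need a
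permutation action. We use instead the scarcity of small irreducible
representations, as Fawzi, Saunderson and Parrilo~\cite{FSP} did for
semidefinite lifts.

\subsection{Folding operations}

Fix $X\equiv^kY$, and let $j\le k$. We say that $u,u'\in E_j$ \emph{have a
common folding}, written $u\sim u'$, if
\[
u(a,\cdot)=u'(a',\cdot)\qquad\text{whenever }\tp_X(a)=\tp_Y(a').
\]
By (T2) the same types occur in $X$ and in $Y$. So the condition says that $u$
and $u'$ are the unfoldings of a single vector indexed by types and labels. By
(T1) we have $X\sim Y$. Versions of the next lemma are familiar from the theory
of equivariant networks~\cite{GR}.

\begin{lemma}\label{lem:poly}
Let $F:E_i\to E_j$ be an $S_n$-equivariant polynomial map of degree at
most~$d$, where $d\ge1$ and $di+j\le k$. If $u\sim u'$, then $F(u)\sim F(u')$.
In particular, when $j=0$ we have $F(u)=F(u')$.
\end{lemma}

\begin{proof}
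Write
\[
F(u)(a,l)=\sum_{e=0}^d\ \sum_{b_1,\dots,b_e\in[n]^i}\ \sum_{l_1,\dots,l_e}
c_e(a,b_1,\dots,b_e;\,l,l_1,\dots,l_e)\prod_{h=1}^e u(b_h,l_h).
\]
Averaging the coefficients over $S_n$ does not change $F$. We may therefore
assume that $c_e$ depends on $(a,b_1,\dots,b_e)$ only through the equalities
among its entries. Suppose that $\tp_X(a)=\tp_Y(a')$. For each $e$, fact (T2)
gives a bijection $(b_1,\dots,b_e)\mapsto(b_1',\dots,b_e')$ such that
$\tp_X(a,b_1,\dots,b_e)=\tp_Y(a',b_1',\dots,b_e')$. By (T1), corresponding terms
have the same coefficient, and $u(b_h,l_h)=u'(b_h',l_h)$ for all $h$. Hence
$F(u)(a,l)=F(u')(a',l)$.
\end{proof}

\begin{lemma}\label{lem:flow}
Let $F:E_j\to E_j$ be an $S_n$-equivariant polynomial map of degree at
most~$d$, where $d\ge1$ and $(d+1)j\le k$. If two solutions of $\dot u=F(u)$
have a common folding at time $0$, then they have one at all later times.
\end{lemma}

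\begin{proof}
The pairs $u\sim u'$ form a linear subspace of $E_j\times E_j$. By
Lemma~\ref{lem:poly}, the field $F\times F$ maps this subspace into itself.
Solutions are unique, so a solution that starts in the subspace stays there.
\end{proof}

This already gives the analogue of the theorem on exact semidefinite
feasibility in~\cite{AF}. Suppose that a null cone instance is given explicitly,
by a vector $v\in\C^I$ and Hermitian matrices $(H_l)_{l\in M}$ that
span~$\mathfrak p$, the standard norm being adapted. We regard it as an element
of $E_3$ on the universe $I\sqcup M$. The entry $H_l(a,b)$ is stored at
$(l,a,b)$ and the entry $v_a$ at $(a,a,a)$, with separate labels for $H$ and $v$
and for real and imaginary parts. All other entries are zero.

\begin{corollary}\label{cor:width}
Null cone membership for explicitly given instances has bounded counting width.
\end{corollary}

\begin{proof}
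Let $H$ have velocity zero, and let $v$ move according to~\eqref{eq:field} with
all indices ranging over the whole universe. This is an equivariant field of
degree $5$ on $E_3$, and $\|v\|^2$ is an invariant of degree~$2$. By
Lemmas~\ref{lem:poly} and~\ref{lem:flow}, two $\equiv^{18}$-equivalent instances
have the same $\|v(t)\|$ for all~$t$. Now apply Lemma~\ref{lem:limit}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We need one estimate on dimensions. For a partition $\lambda$ of $n$, put
$\delta(\lambda)=n-\max(\lambda_1,\lambda_1')$.

\begin{lemma}\label{lem:dim}
$\dim S^\lambda\ge2^{\delta(\lambda)/2}$.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $\delta(\lambda)=0$ is trivial. Otherwise
$\lambda$ is neither a row nor a column, and there are at least two ways to
remove two corners in succession. Indeed, either $\lambda$ has two corners, or
it is a rectangle and has two after the first removal. Each resulting partition
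$\nu$ of $n-2$ satisfies $\delta(\nu)\ge\delta(\lambda)-2$. The branching rule
gives $\dim S^\lambda\ge2\cdot2^{(\delta(\lambda)-2)/2}$.
\end{proof}

We first obtain an action of $S_n$. The pairs $(\pi,g)$ such that $g$ normalizes
$G$ and~\eqref{eq:sym} holds form an algebraic subgroup of $S_n\times\GL(V)$,
which projects onto $S_n$. By (G1) it has a finite subgroup $\Gamma$ that also
projects onto $S_n$. Let $\Gamma$ act on $V$ through the second coordinate. By
(G2) there is a $\Gamma$-invariant norm adapted to $G$, and this is the norm of
the theorem.

Define $F$ by~\eqref{eq:field}, using an orthonormal basis of $\mathfrak p$. The
field does not depend on which orthonormal basis is used. Since $\Gamma$ acts on
$\mathfrak p$ by isometries, $F$ is $\Gamma$-equivariant. Let $V_0\subseteq V$
be the subspace fixed by the kernel of $\Gamma\to S_n$. Then $S_n$ acts
unitarily on $V_0$. The image of $\phi$ lies in $V_0$ by~\eqref{eq:sym}, and
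$F(V_0)\subseteq V_0$ by equivariance. Both maps are now $S_n$-equivariant.

Next we index the coordinates. View $V_0$ as a real representation, and put
$j=\lfloor2\log_2D\rfloor$. Every constituent $S^\lambda$ of $V_0$ has dimension
at most $D$, so $\delta(\lambda)\le j$ by Lemma~\ref{lem:dim}. Let $V_1$ be the
sum of the constituents with $\lambda_1\ge n-j$. All other constituents have
$\lambda_1'\ge n-j$, and hence
\begin{equation}\label{eq:column}
\lambda_1\le j+1 .
\end{equation}
Decompose $V_1$ orthogonally into irreducibles, and embed each of them in its
own copy of $\R^{[n]^j}$, as Young's rule allows. The invariant inner product of
an irreducible is unique up to scale. After rescaling we therefore have an
equivariant isometric embedding $V_1\subseteq E_j$.

We claim that $\phi(\R^{[n]^r})\subseteq V_1$ and $F(V_1)\subseteq V_1$. The
span of the image of an equivariant polynomial map of degree $e$ is a quotient
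of the sum of the tensor powers of its domain of orders $0,\dots,e$. By Young's
rule, the constituents of the two spans in question satisfy
$\lambda_1\ge n-\max(rd,3j)$. Since $rd+4j\le k\le n-2$, this
excludes~\eqref{eq:column}, and the claim follows.

Extend $F$ from $V_1$ to $E_j$ by composing it with the orthogonal projection
onto $V_1$. The extension is equivariant and cubic. As $X\sim Y$ and
$rd+j\le k$, Lemma~\ref{lem:poly} gives $\phi(X)\sim\phi(Y)$. As $4j\le k$,
Lemma~\ref{lem:flow} shows that the flows from these two vectors have a common
folding at all times. Lemma~\ref{lem:poly}, applied to the squared norm, shows
that they have equal norms at all times. By Lemma~\ref{lem:limit} the two
capacities are equal. \qed

\section{Noncommutative Rank}\label{sec:ncrank}

For the action of $\SL_n\times\SL_n$ on tuples of matrices, polynomially many
discrete steps can replace the flow. This improves Corollary~\ref{cor:width} to
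a definition in FPC.

Let $A=(A_l)_{l\in M}$ be a family of rational $I\times J$ matrices, where $I$,
$J$ and $M$ are unordered. We represent it as a finite structure in the way
of~\cite{AF}, with an ordered sort for the bit positions. Its
\emph{noncommutative rank} is the rank of $\sum_lx_lA_l$ over the free skew
field. When $|I|=|J|=n$, we call $A$ \emph{full} if this rank is $n$.

\begin{theorem}[\cite{FR,DM}]\label{thm:full}
For $|I|=|J|=n$ the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item $A$ is full,
\item no subspace $U\subseteq\R^J$ satisfies $\dim\sum_lA_lU<\dim U$,
\item $\det(\sum_lA_l\otimes T_l)$ is a nonzero polynomial in the entries of the
$n\times n$ matrices~$T_l$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ncrank}
The noncommutative rank of a family of rational matrices is definable in $\FPC$.
\end{theorem}

\begin{proof}
The rank is at least $r$ if and only if the matrix becomes full when it is
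bordered by $|I|-r$ columns and $|J|-r$ rows of new variables, with a zero block
in the corner. The new indices can be taken from the number sort, so it suffices
to define fullness. After multiplying by the product of the distinct
denominators, we may assume that $A$ is integral. We may also assume $A\ne0$.
Put $m=|M|$ and
\[
s=\sum_l\|A_l\|^2,\qquad
L=\frac1s\sum_lA_lA_l^T-\frac1n\mathrm I,\qquad
R=\frac1s\sum_lA_l^TA_l-\frac1n\mathrm I .
\]
Let $s_0$ be the initial value of $s$, and let $\epsilon=1/(4n^2)$. Repeat the
following steps $192n^4\lceil\log_2(ms_0)\rceil+1$ times, and reject if none of
the repetitions accepts.
\begin{enumerate}\itemsep=0pt
\item If $\|L\|\le\epsilon$ and $\|R\|\le\epsilon$, accept.
\item If $\|L\|>\epsilon$, round each entry of $L$ towards zero to a multiple of
$1/(8n^3)$. Call the result $\tilde L$, and multiply every $A_l$ on the left by
$24n^3(\mathrm I-\tilde L/3)$.
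\item Otherwise do the same with $R$, multiplying on the right.
\end{enumerate}
The multipliers are integral, and they are invertible because
$\|\tilde L\|\le\|L\|\le1$. Each repetition adds $O(\log n)$ bits to the
entries. It uses only rational arithmetic, comparisons and sums over definable
sets, all of which are available in FPC~\cite{Holm,ADH}. An inflationary fixed
point with a step counter therefore defines the whole run.

Suppose that the procedure accepts. Let $U$ be a subspace, let $W=\sum_lA_lU$
for the current family, and let $P_U$ and $P_W$ be the orthogonal projections.
From $\sum_l\|A_lP_U\|^2\le\sum_l\|P_WA_l\|^2$ we get
\[
\frac{\dim U-\dim W}n\le\tr(P_WL)-\tr(P_UR)\le2\epsilon\sqrt n<\frac1n .
\]
So the current family is full, and hence so is the input.

Conversely, suppose that the input is full. The current family is obtained from
it by multiplying by some $B$ on the left and some $C$ on the right. Define
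\[
\Phi=\ln s-\tfrac2n\ln|\det B\det C| .
\]
For the input, the polynomial in Theorem~\ref{thm:full} has a nonzero integer
coefficient. For the current family it therefore has a coefficient of modulus at
least $|\det B\det C|^n$. When all entries of all $T_l$ have modulus one, the
matrix $\sum_lA_l\otimes T_l$, of order $n^2$, has norm at most $n\sqrt{ms}$. Its
determinant then has modulus at most $(ms)^{n^2/2}$, and by Cauchy's estimate
this also bounds the coefficients. Hence $\Phi\ge-\ln m$ throughout the run.

Now consider step~2; step~3 is symmetric. Scalar factors do not affect $\Phi$.
Put $\rho=L+\mathrm I/n$, a positive semidefinite matrix of trace one. We use
$\ln(1+x)\le x$, and $-\ln(1-x)\le x+x^2$ for $|x|\le1/3$. The change in $\Phi$
is
\begin{align*}
\ln\tr\bigl((\mathrm I-\tilde L/3)^2\rho\bigr)
 -\tfrac2n\ln\det(\mathrm I-\tilde L/3)
&\le-\tfrac23\tr(\tilde L\rho)+\tfrac19\|\tilde L\|^2
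 +\tfrac2{3n}\tr\tilde L+\tfrac2{9n}\|\tilde L\|^2\\
&\le-\tfrac23\tr(\tilde LL)+\tfrac13\|\tilde L\|^2 .
\end{align*}
Rounding towards zero gives $\tr(\tilde LL)\ge\|\tilde L\|^2$ and
$\|\tilde L\|\ge\epsilon-1/(8n^2)=1/(8n^2)$. So $\Phi$ drops by at least
$1/(192n^4)$. It starts at $\ln s_0$ and never falls below $-\ln m$, so the
procedure accepts in time.
\end{proof}

For matrices $A_l$ of rank one, the noncommutative rank is the size of a largest
common independent set of two linear matroids (see~\cite{Lovasz,GGOW}). Thus
linear matroid intersection over $\mathbb Q$ is also definable in FPC.

\section{The Permanent}\label{sec:per}

Call an affine map $\phi:\C^{n\times n}\to\C^{s\times s}$
\emph{permutation-equivariant} if for every permutation matrix $P$ there are
$B,C\in\GL_s$ such that either $\phi(PXP^T)=B\phi(X)C$ for all $X$, or
$\phi(PXP^T)=B\phi(X)^TC$ for all~$X$. This is the notion of equivariance
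of~\cite{LR}, required of a single copy of $S_n$ among the symmetries of the
permanent. We rely on the following result.

\begin{theorem}[\cite{DWi}]\label{thm:DW}
For every $k$ there are two $\equiv^k$-equivalent balanced bipartite graphs with
$O(k)$ vertices that have different numbers of perfect matchings.
\end{theorem}

\begin{theorem}\label{thm:per}
If $\phi:\C^{n\times n}\to\C^{s\times s}$ is permutation-equivariant and
$\det\phi(X)=\per(X)$ for all $X$, then $s\ge2^{\Omega(n)}$. The same holds if
the permanent is only a limit of such determinants of order~$s$.
\end{theorem}

\begin{proof}
Take the graphs of Theorem~\ref{thm:DW} with at most $n$ vertices and
$k=\Omega(n)$, where $k\le n-2$. Pad both to $n$ vertices by isolated vertices
with loops, and let $X$ and $Y$ be the adjacency matrices. Then $X\equiv^kY$.
The permanents of $X$ and $Y$ are the squares of the numbers of perfect
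matchings, so they are distinct nonnegative numbers.

Let $G$ be the image of $\SL_s\times\SL_s$ acting on $\C^{s\times s}$ by left
and right multiplication. Transposition and the maps $Z\mapsto BZC$ normalize
$G$. Hence any permutation-equivariant $\phi$ is a symmetric encoding of degree
$1$ and dimension~$s^2$. For every norm on $\C^{s\times s}$ we have
\[
\capa(Z)=\capa(\mathrm I)\,|\det Z|^{1/s},\qquad \capa(\mathrm I)>0 .
\]
Indeed, singular matrices lie in the null cone, an invertible $Z$ lies in the
orbit of $t\mathrm I$ with $t^s=\det Z$, and the determinant is a continuous
invariant. If $2+16\log_2s\le k$, then Theorem~\ref{thm:main} gives
$|\det\phi(X)|=|\det\phi(Y)|$. This equality passes to limits, and the permanent
violates it.
\end{proof}

The fully equivariant representation in~\cite{LR} has order $\binom{2n}n-1$, so
the least possible order is $2^{\Theta(n)}$. The theorem says nothing about
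representations without symmetry.

\section{Identity Testing}\label{sec:sing}

We identify $X\in\C^{[n]^3}$ with the tuple of matrices $X_l=X(l,\cdot,\cdot)$.
Thus $X\in\SING_n$ if and only if $\det(\sum_lx_lX_l)$ is the zero polynomial. A
\emph{reduction of $\SING_n$ to a null cone} is an encoding of $3$-tensors such
that
\[
X\in\SING_n\iff\phi(X)\in\mathcal N_G .
\]
A symmetric reduction has to respect only the permutations that act on
variables, rows and columns simultaneously. These form a small subgroup of the
group $\GL_n\times\GL_n\times\GL_n$, which preserves $\SING_n$.

\begin{theorem}\label{thm:sing}
Every symmetric reduction of $\SING_n$ to a null cone, of degree $d$ and
dimension $D$, satisfies $d+\log_2D=\Omega(n)$. In particular, if it is affine,
then $D\ge2^{\Omega(n)}$.
\end{theorem}

\subsection{The lower bound}

We need a singular tuple and a nonsingular one that counting logic cannot tell
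apart. We apply the twist of Cai, F\"urer and Immerman~\cite{CFI} to the signs
in a branching program, and turn the program into a determinant as
in~\cite{Valiant}.

\begin{lemma}\label{lem:pair}
For all large $n$ there are $X,Y\in\{-1,0,1\}^{[n]^3}$ such that
$X\notin\SING_n$, $Y\in\SING_n$, and $X\equiv^kY$ with $k=\Omega(n)$.
\end{lemma}

\begin{proof}
Let $N$ be the largest even number with $28N\le n$. Take a connected cubic graph
$B$ on $N$ vertices in which the deletion of any $\epsilon N$ or fewer vertices
leaves a component with more than $N/2$ vertices. We call it the \emph{large}
component. By the expansion of random cubic graphs~\cite{Bollobas}, such graphs
exist for a fixed $\epsilon>0$ and all large even~$N$.

\emph{The construction.} We use a variable $z$, and two variables $x_{e,0}$ and
$x_{e,1}$ for each edge $e$ of~$B$. Put $y_e=x_{e,0}-x_{e,1}$. Fix
$c\in\mathbb F_2^{V(B)}$. A \emph{gadget} consists of internally disjoint
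directed paths with a common start and a common end, whose arcs carry labels.
Its \emph{value} is the sum, over its paths, of the product of the labels.
\begin{enumerate}\itemsep=0pt
\item The gadget of a vertex $u$ with edges $e_1,e_2,e_3$ has one path for each
$a\in\mathbb F_2^3$. Its three labels are $(-1)^{c_u+a_1+a_2+a_3}x_{e_1,a_1}$,
$x_{e_2,a_2}$ and $x_{e_3,a_3}$. The value is
$(-1)^{c_u}y_{e_1}y_{e_2}y_{e_3}$.
\item The gadget of an edge $e$ has one path for each $a\in\mathbb F_2^2$. Its
two labels are $(-1)^{a_1+a_2}x_{e,a_1}$ and $x_{e,a_2}$. The value is $y_e^2$.
\end{enumerate}
Put the vertex gadgets in series, in a fixed order, leading from a node $o$ back
to $o$. Do the same with the edge gadgets, using the same node $o$. Every
directed cycle then passes through $o$ and has length $3N$.

There are at most $28N$ nodes and variables in total. Identify them with
distinct elements of~$[n]$. Form the $n\times n$ matrix that has the arc labels
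off the diagonal, $0$ at $(o,o)$, and $z$ in all other diagonal positions. Let
$X^c(l,a,b)$ be the coefficient of the variable $l$ in the entry $(a,b)$, and
let it be zero if $l$ is not a variable. Each nonzero term in the expansion of
the determinant consists of one cycle through $o$ and of fixed points. Hence
\[
\det\Bigl(\sum_lx_lX^c_l\Bigr)
=\pm z^{\,n-3N}\Bigl((-1)^{\sum_uc_u}+1\Bigr)\prod_ey_e^2 .
\]
Identify each vertex of $B$ with its indicator vector, fix a vertex $u_0$, and
put $X=X^0$ and $Y=X^{u_0}$. Then $X\notin\SING_n$ and $Y\in\SING_n$.

\emph{The flips.} For an edge $e=\{u,u'\}$, let $\pi_e$ be the following
permutation of $[n]$. It exchanges $x_{e,0}$ and $x_{e,1}$. In the gadgets of
$u$ and $u'$ it permutes the paths by flipping the coordinate that belongs to
$e$. In the gadget of $e$ it permutes the paths by flipping both coordinates. It
fixes everything else. Then $\pi_e$ is an isomorphism from $X^c$ to
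$X^{c+u+u'}$, for every $c$. The $\pi_e$ are commuting involutions. For an edge
set $P$, let $\pi_P$ be their product over $P$.

We assign a \emph{site}, which is a set of at most two vertices of $B$, to every
element of $[n]$. The inner nodes of the gadget of $u$ have site $\{u\}$. The
variables $x_{e,0},x_{e,1}$ and the inner nodes of the gadget of $e$ have
site~$e$. All other elements have empty site. The map $\pi_P$ preserves sites,
and it fixes every element whose site meets no edge of $P$. Moreover, $X^0$ and
$X^u$ agree on all triples that contain no element with site $\{u\}$.

\emph{The game.} Let $k=\lfloor\epsilon N/2\rfloor$. Duplicator maintains a
vertex $u$ and an edge set $P$ such that:
\begin{enumerate}\itemsep=0pt
\item $\pi_P$ is an isomorphism from $X^u$ to $Y$,
\item every pebbled pair has the form $(a,\pi_P(a))$, and
\item $u$ lies in the large component of $B-Z$, where $Z$ is the union of the
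sites of the pebbled elements.
\end{enumerate}
Initially $u=u_0$ and $P=\emptyset$. Since $u\notin Z$, these conditions imply
that the pebbles define a partial isomorphism from $X$ to $Y$. They remain true
when Spoiler lifts a pair.

Let $Z$ now refer to the remaining pebbles. For each site $T$, choose a vertex
$u_T$ in the large component of $B-(Z\cup T)$. This component is contained in
the large component of $B-Z$, so there is a path $Q_T$ from $u$ to $u_T$ that
avoids $Z$. Duplicator's bijection acts as $\pi_{P\triangle Q_T}$ on the elements
with site $T$. It is a bijection because each of these maps preserves sites. If
Spoiler chooses an element with site $T$, she replaces $(u,P)$ by
$(u_T,P\triangle Q_T)$. The map $\pi_{Q_T}$ takes $X^{u_T}$ to $X^u$ and fixes
the elements pebbled earlier, so the three conditions hold again. Hence
$X\equiv^kY$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
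Take $X$, $Y$ and $k$ from Lemma~\ref{lem:pair}, with $k\le n-2$. Exactly one of
$\phi(X)$ and $\phi(Y)$ lies in the null cone. By Theorem~\ref{thm:main} we must
have $3d+8\log_2D>k$.
\end{proof}

\subsection{Upper bounds}

Next we check that the bound has the right order, and that symmetry is what
causes it. The second part is the hitting set argument of Heintz and
Schnorr~\cite{HS}.

\begin{proposition}\label{prop:upper}
There is a symmetric linear reduction of $\SING_n$ to a null cone of dimension
at most $n^24^n$. There is a linear reduction, not required to be symmetric, of
dimension at most $n^2(n^3+1)$.
\end{proposition}

\begin{proof}
For a finite set $\mathcal H\subseteq\C^n$, let $G=\SL_n^{\mathcal H}$ act on
$V=(\C^{n\times n})^{\mathcal H}$ by left multiplication in each factor. The
null cone consists of the tuples of singular matrices. Put
$\phi(X)=(\sum_lh_lX_l)_{h\in\mathcal H}$. This is a reduction provided that no
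nonzero polynomial of the form $\det(\sum_lx_lX_l)$ vanishes on all of
$\mathcal H$.

For the first claim, let $\mathcal H$ be the set of nonnegative integer vectors
with sum $n$. Its size is $\binom{2n-1}n\le4^n$, which is also the dimension of
the space of forms of degree $n$. For $h\in\mathcal H$, the form
$\prod_i\prod_{0\le t<h_i}(x_i-\frac tn\sum_lx_l)$ vanishes at every point of
$\mathcal H$ except $h$. Hence evaluation on $\mathcal H$ is injective on forms
of degree $n$. A permutation acts on $V$ by permuting $\mathcal H$, the rows and
the columns. This action normalizes $G$ and satisfies~\eqref{eq:sym}.

For the second claim, let $t=n^3+1$. Consider the tuples $(X,h^1,\dots,h^t)$
such that $X\notin\SING_n$ and $\det(\sum_lh^i_lX_l)=0$ for all $i$. They form a
constructible set of dimension at most $n^3+t(n-1)<tn$. Its projection therefore
misses some $(h^1,\dots,h^t)$, and we take these points as $\mathcal H$.
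\end{proof}

\subsection{Moment polytopes}

The \emph{moment polytope} $\Delta(X)$ of a $3$-tensor $X$ consists of the
triples of ordered spectra of the three marginals of the unit tensors in the
closure of $(\GL_n\times\GL_n\times\GL_n)\cdot X$. The algorithms
of~\cite{BFGOWW18} reduce membership in $\Delta(X)$ to a null cone problem, by a
reduction that begins with a random change of basis. No small symmetric
reduction can take its place. Let $p_n$ be the triple whose first spectrum is
$(1,0,\dots,0)$ and whose other two are uniform.

\begin{corollary}
If a symmetric encoding of degree $d$ and dimension $D$ satisfies
$\phi(X)\in\mathcal N_G\iff p_n\notin\Delta(X)$ for all $X$, then
$d+\log_2D=\Omega(n)$.
\end{corollary}

\begin{proof}
If some linear combination of the $X_l$ is invertible, then the orbit closure of
$X$ contains a nonzero multiple of $e_1\otimes\mathrm I$, so $p_n\in\Delta(X)$.
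Conversely, a tensor with spectra $p_n$ has the form $h\otimes Z$ with $h\ne0$
and $Z$ invertible. It is not in $\SING_n$, and this set is closed and
invariant. Thus $p_n\notin\Delta(X)$ if and only if $X\in\SING_n$, and
Theorem~\ref{thm:sing} applies.
\end{proof}

Theorem~\ref{thm:sing} and Proposition~\ref{prop:upper} show that any efficient
affine reduction of identity testing to null cones has to break the symmetry of
its input. The one small reduction that we know does so through a hitting set.
It would be interesting to learn whether a hitting set can be extracted from
every such reduction.

\end{document}
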